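# The exact price of compression-based compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal is described by a compression code of rate $r$ bits and distortion $\delta$. It is observed through $d$ Gaussian linear measurements with noise variance $\sigma^2$. We show that the optimal reconstruction error, in the worst case over codes, satisfies
$$\mathrm{error}^2+\sigma^2=(1+o(1))\,2^{2r/d}(\delta^2+\sigma^2)\qquad(d\to\infty),$$
uniformly in $r,\delta,\sigma$. An explicit decoder attains this for every code in every dimension, and no measurement scheme does better, even an adaptive one. The compressible signal pursuit algorithm of Jalali and Maleki does not attain it. We also find the exact asymptotic constant for recovering all signals with a single matrix.

## 1. Setting and previous results

Let $\mathcal C$ be a codebook of at most $M=2^r$ vectors in a real Hilbert space $H$, and let $\operatorname{dist}(x,\mathcal C)\le\delta$. We observe
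$$y_i=a_i(x)+\sigma z_i,\qquad i=1,\dots,d,$$
abbreviated $y=Ax+\sigma z$. The $z_i$ are standard normal, the $a_i$ are centred Gaussian linear functionals with $\mathbb E\,a_i(u)a_i(v)=\langle u,v\rangle$, and all are independent. For $H=\mathbb R^n$, $A$ is a standard Gaussian matrix. For $H=L^2[0,1]$, the $a_i$ are the Wiener integrals used in [1]. Write
$$\rho(u)=\sqrt{\|x-u\|^2+\sigma^2},\qquad \rho(V)=\inf_{u\in V}\rho(u).$$

Let $b=(r\ln2)/d$ and $I(t)=\frac12(t-1-\ln t)$. Define $\kappa=\kappa(b)>1$ by $I(\kappa^{-2})=b$. Equivalently,
$$\kappa(b)=2^{r/d}\exp\!\big(\tfrac12(1-\kappa(b)^{-2})\big).$$

Jalali and Maleki [1] introduced compressible signal pursuit (CSP), which outputs $\arg\min_{c\in\mathcal C}\|y-Ac\|$. For fixed $b$ and $d\to\infty$, optimizing the parameters in their theorems gives the following error bounds, up to factors $1+o(1)$:

- $\kappa(b)\delta$ for a fixed signal without noise (their main result, Theorem 1);
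- $\kappa(b)(\delta+2\sigma)$ with noise (Theorem 3);
- $2\kappa(2b)\delta\sqrt{n/d}$ for all signals simultaneously, when $n\gg d$ (Theorem 5).

Their Theorem 4 gives another noisy bound, and they leave the sharp noise term open.

Later work extended CSP to stationary sources [2] and gave an efficient variant [3]. Posterior sampling attains error $O(\delta+\sigma)$ from $O(r)$ measurements in a Bayesian setting [4]. The sharp pointwise Hölder exponent of the inverse map, in terms of box dimension, is given in [5].

For $r\ll d$, the best bound I know for general codebooks comes from aggregation theory. Mendelson [6] obtains $\rho(\hat x)^2\le(1+Cr/d)(\delta^2+\sigma^2)$ with an unspecified constant $C$.

Exact thresholds of Gaussian-capacity form are known for particular codebooks when $x\in\mathcal C$. Examples are sparse superposition codes [7] and binary sparse vectors [8]. I know of no previous exact result for arbitrary codebooks.

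## 2. Results

Throughout, $C_0$ is a sufficiently large absolute constant. In Sections 2–4 the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Theorems 1 and 2 assume
$$0<\varepsilon\le 1/100,\qquad d\ge C_0\,\varepsilon^{-4}\ln(1/\varepsilon).\tag{1}$$
Thus one may take $\varepsilon=O((\ln d/d)^{1/4})$.

**Theorem 1 (achievability).** Let $\mathcal C\subset H$ be finite, with weights $w_c>0$ summing to $1$. The randomized decoder of Section 3 uses only $\mathcal C,w,\varepsilon,A,y$. For every $x\in H$ and $\sigma\ge0$, with probability at least $1-\exp(-\Omega(\varepsilon^3d/\ln(1/\varepsilon)))$, it satisfies
$$\rho(\hat x)\le e^{15\varepsilon}\min_{c\in\mathcal C}w_c^{-1/d}\rho(c).$$
In particular, uniform weights give
$$\|\hat x-x\|^2+\sigma^2\le e^{30\varepsilon}\,2^{2r/d}(\delta^2+\sigma^2).$$

An *adaptive scheme* in $\mathbb R^n$ chooses each $a_i$ using $y_1,\dots,y_{i-1}$, the codebook and random coins, and then outputs $\hat x$. We require $\|a_i\|\le\sqrt n+\sqrt d$. This is no restriction when $\sigma=0$, and the rows of a Gaussian matrix all satisfy it with probability at least $1-de^{-d/2}$.

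**Theorem 2 (strong converse).** For every integer $M=2^r\ge1$ and all $\delta,\sigma\ge0$, there are $n$ and a codebook $\mathcal C\subset\mathbb R^n$ with $|\mathcal C|\le M$ such that the following holds. For every adaptive scheme, there is an $x$ with $\operatorname{dist}(x,\mathcal C)\le\delta$ for which, with probability at least $1-e^{-\Omega(\varepsilon^2d)}$,
$$\|\hat x-x\|^2+\sigma^2\ge e^{-12\varepsilon}\,2^{2r/d}(\delta^2+\sigma^2).$$

A better analysis of CSP could not give Theorem 1.

**Proposition 3.** Let $\sigma=0$, $d\to\infty$ and $(r\ln2)/d\to b\in(0,\infty)$. There are codes and signals for which CSP has error at least $(\kappa(b)-o(1))\delta$ with probability tending to $1$.

Consequently, the asymptotic number of noiseless measurements needed to guarantee error $K\delta$ for every code is as follows.

| | general $K>1$ | $K=1.1$ | $K=\sqrt2$ | $K=2$ |
|---|---|---|---|---|
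| CSP | $r\ln2/I(K^{-2})$ | $81r$ | $7.2r$ | $2.18r$ |
| Optimal (Theorems 1, 2) | $r/\log_2K$ | $7.3r$ | $2r$ | $r$ |

Theorems 1 and 2 also show that noise contributes exactly $(2^{2r/d}-1)\sigma^2$ to the asymptotic squared error at fixed $r/d$. For Gaussian design, they identify the best constant in the aggregation bound as $C=2\ln2$ whenever $d^{3/4}(\ln d)^{1/4}\ll r\ll d$.

For simultaneous noiseless recovery, define
$$\mathcal E=\sup_{\substack{\mathcal C\subset\mathbb R^n\\|\mathcal C|\le2^r}}\ \inf_{\substack{A\in\mathbb R^{d\times n}\\ D:\mathbb R^d\to\mathbb R^n}}\ \sup_{\operatorname{dist}(x,\mathcal C)\le\delta}\|D(Ax)-x\|.$$

**Theorem 4 (simultaneous recovery).** Suppose $d\to\infty$, $(r\ln2)/d\to b\in(0,\infty)$, $n/d\to\infty$ and $\ln n=o(d)$. Then
$$\mathcal E=(1+o(1))\,\kappa(2b)\,\delta\sqrt{n/d}.$$
Gaussian matrices attain this with probability tending to $1$.

This halves the bound of [1, Theorem 5] and shows that no matrix does better.

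**Scope.** Optimality is in the worst case over codebooks. Like CSP, the decoders use the whole codebook and are not polynomial-time in $r$. The remainder $(\ln d/d)^{1/4}$ is not claimed to be optimal.

**Standard facts.** We use the following without further comment.

- For $t<1$, $\mathbb P(\chi_d^2\le td)\le e^{-dI(t)}\le(et)^{d/2}$. For fixed $t$ the exponent $I(t)$ is asymptotically exact.
- For $0<u\le1$, each of $\mathbb P(\chi^2_d\ge(1+u)d)$ and $\mathbb P(\chi^2_d\le(1-u)d)$ is at most $e^{-u^2d/8}$.
- For $p\le k$, the singular values of a $k\times p$ standard Gaussian matrix lie within $\sqrt p+u$ of $\sqrt k$, except with probability $2e^{-u^2/2}$ (Davidson–Szarek).

## 3. Proof of Theorem 1

### The decoder

Let $\varphi_\tau$ be the $N(0,\tau^2)$ density, and set
$$m=\lceil\varepsilon^{-2}\rceil,\qquad k=\lfloor\varepsilon d/\ln(1/\varepsilon)\rfloor,\qquad N=d-k.$$
By (1), $m\le\varepsilon k/16$ and $N\ge0.99d$.

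**Step 1.** Let $\hat c$ minimize the score
$$s(c)=w_c^{-1/d}\|y-Ac\|/\sqrt d.$$
If $s(\hat c)=0$, output $\hat c$. Otherwise let $R$ be the smallest number $e^{j\varepsilon}$, $j\in\mathbb Z$, with $R\ge s(\hat c)$.

**Step 2.** Let $\mathcal T=\{\sqrt\varepsilon\,Re^{j\varepsilon}:0\le j\le\lceil\varepsilon^{-1}\ln(2/\sqrt\varepsilon)\rceil\}$. For $0\le i\le d$ put
$$Z_i=\frac1{|\mathcal T|}\sum_{c\in\mathcal C,\ \tau\in\mathcal T}w_c\prod_{j\le i}\varphi_\tau(y_j-a_j(c)).$$
Let $\mu_i$ be the probability measure on $\mathcal C\times\mathcal T$ proportional to the summands. For each $1\le i\le N$, draw a batch of $m$ independent pairs $(c_{il},\tau_{il})$ from $\mu_{i-1}$. Put $V_i=\operatorname{span}(c_{i1},\dots,c_{im})$.

**Step 3.** Let $u_i\in V_i$ be the least-squares fit to the last $k$ measurements, and let $\mathrm{res}_i$ be its root-mean-square residual on them. If some $\mathrm{res}_i\le e^{11\varepsilon}R$, take the first such $i$ and output the projection of $u_i$ onto the closed ball $B(\hat c,2R)$. Otherwise output $\hat c$.

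Step 2 combines the sequential mixtures of Barron, Catoni and Yang (see [9]) with Maurey's empirical method.

The proof has three parts. If $\hat c$ is farther from $x$ than its score suggests, then $Z_d$ is large (Lemma 5). If $Z_d$ is large, some $V_i$ passes near $x$ (Lemma 6). The held-out measurements then find a good point (Lemma 7).

In the three lemmas, Steps 2 and 3 are run with a **deterministic** $R$. By scaling we take $R=1$. Put $\theta=(2\pi e)^{-d/2}$.

### A distant codeword with a good score forces a large mixture likelihood

The next lemma is what makes the theorem uniform in $r$.

**Lemma 5.** Let $\mathcal S=\{c\in\mathcal C:1\le\rho(c)\le2\}$, and let $\mathcal B$ be the event that $s(c)\le1$ for some $c\in\mathcal S$. Then
$$\mathbb P(\mathcal B,\ Z_d<e^{-3\varepsilon d}\theta)\le4e^{-\varepsilon d/2}.$$

*Proof.* Put $v_c=(x-c,\sigma)\in H\oplus\mathbb R$, so that $\|v_c\|=\rho(c)$. Then $y-Ac=Gv_c$, where $G$ is a standard Gaussian matrix with $d$ rows acting on the span of the $v_c$.

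Let $\Phi_t$ be the $N(0,tI_d)$ density and let $t_c=w_c^{2/d}\le1$. Define
$$F_0=\sum_{c\in\mathcal S}w_c\Phi_{t_c}(Gv_c),\qquad F_1=\sum_{c\in\mathcal S}w_c\Phi_{t_c+\varepsilon}(Gv_c),\qquad F_*=\sum_{c\in\mathcal S}w_c\sup_{\varepsilon\le t\le4}\Phi_t(Gv_c).$$
If $s(c)\le1$, then $\|Gv_c\|^2\le dt_c$, so $w_c\Phi_{t_c}(Gv_c)\ge\theta$. Hence $F_0\ge\theta$ on $\mathcal B$.

For each $t\in[\varepsilon,4]$ there is $\tau\in\mathcal T$ with $\sqrt t\le\tau\le e^\varepsilon\sqrt t$, and then $\Phi_t\le e^{\varepsilon d}\Phi_{\tau^2}$. Since $|\mathcal T|\le\varepsilon^{-2}\le e^{\varepsilon d}$,
$$F_*\le e^{2\varepsilon d}Z_d.\tag{2}$$

Fix $c\in\mathcal S$. Let $\mathbb P_{c,t}$ be the law of $G$ reweighted by $\Phi_t(Gv_c)/n_{c,t}$, where
$$n_{c,t}=\mathbb E\,\Phi_t(Gv_c)=\big(2\pi(t+\rho(c)^2)\big)^{-d/2}.$$
Under $\mathbb P_{c,t}$, we have $Gv_c\sim N(0,f(t)I_d)$ with $f(t)=t\rho(c)^2/(t+\rho(c)^2)$. The restriction of $G$ to $v_c^\perp$ remains standard Gaussian and independent of $Gv_c$.

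Since $0\le f'\le1$, the number $h^2=f(t_c+\varepsilon)-f(t_c)$ lies in $[0,\varepsilon]$. If $G\sim\mathbb P_{c,t_c}$ and $g\sim N(0,I_d)$ is independent of $G$, then
$$G'=G+h\,g\,v_c^{\mathsf T}/\rho(c)^2\ \sim\ \mathbb P_{c,t_c+\varepsilon}.$$
For $c'\in\mathcal S$ we have $G'v_{c'}=Gv_{c'}+h\lambda g$, where $\lambda=\langle v_c,v_{c'}\rangle/\rho(c)^2$ satisfies $|\lambda|\le2$. Therefore
$$\mathbb E_g\Phi_{t_{c'}+\varepsilon}(G'v_{c'})=\Phi_{t_{c'}+\varepsilon+h^2\lambda^2}(Gv_{c'}).$$
The last variance lies in $[\varepsilon,4]$, so $\mathbb E_gF_1(G')\le F_*(G)$. Markov's inequality in $g$ gives, for every $\beta>0$,
$$\mathbb P_{c,t_c}(F_*\le\beta)\le2\,\mathbb P_{c,t_c+\varepsilon}(F_1\le2\beta).$$

Since $\rho(c)\ge1$, we also have $n_{c,t_c}\le e^{\varepsilon d/2}n_{c,t_c+\varepsilon}$. Multiply the last display by $w_cn_{c,t_c}$ and sum over $c\in\mathcal S$:
$$\mathbb E[F_0\mathbf 1_{F_*\le\beta}]\le2e^{\varepsilon d/2}\,\mathbb E[F_1\mathbf 1_{F_1\le2\beta}]\le4\beta e^{\varepsilon d/2}.$$
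Take $\beta=e^{-\varepsilon d}\theta$. On the event in the statement, $F_0\ge\theta$ and, by (2), $F_*\le\beta$. The lemma follows. ∎

### A large mixture likelihood forces a nearby span

**Lemma 6.**
$$\mathbb P\big(Z_d\ge e^{-3\varepsilon d}\theta,\ \ \rho(V_i)>e^{10\varepsilon}\text{ for all }i\le N\big)\le3e^{-\varepsilon^2d/9}.$$

*Proof.* Every $\varphi_\tau$ with $\tau\in\mathcal T$ is bounded by $L=(2\pi\varepsilon)^{-1/2}$. Put
$$q_i=\frac{Z_i}{Z_{i-1}}=\int\varphi_\tau(y_i-a_i(c))\,d\mu_{i-1},\qquad \tilde q_i(t)=\frac1m\sum_{l=1}^m\varphi_{\tau_{il}}(t-a_i(c_{il})),$$
and $Q_i=\tilde q_i(y_i)+L/m$.

*Comparing $q_i$ with $Q_i$.* If $X_0,\dots,X_m$ are i.i.d. in $(0,L]$, then
$$\mathbb E X_0\cdot\mathbb E\frac1{L+X_1+\dots+X_m}\le\mathbb E\frac{X_0}{X_0+\dots+X_m}=\frac1{m+1}.$$
Given all the measurements, the batches are independent, and this inequality shows that each $q_i/Q_i$ has conditional mean at most $1$. So, except with probability $e^{-\varepsilon d}$,
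$$Z_N=\prod_{i\le N}q_i\le e^{\varepsilon d}\prod_{i\le N}Q_i.\tag{3}$$

*Bounding $Q_i$.* Let $\mathcal F_i$ be generated by the first $i-1$ measurements and the first $i$ batches. It determines $V_i$ and is independent of $(a_i,z_i)$. Conditionally on $\mathcal F_i$,
$$y_i=a_i(P_{V_i}x)+\rho(V_i)g_i,$$
where $g_i$ is standard normal and independent of $a_i|_{V_i}$. (If $\rho(V_i)=0$, let $g_i$ be an auxiliary standard normal variable.) In particular, $g_1,\dots,g_N$ are i.i.d.

The function $\tilde q_i$ is a probability density determined by $\mathcal F_i$ and $a_i|_{V_i}$, so it does not depend on $g_i$. When $\rho(V_i)>e^{10\varepsilon}$, integrating over $g_i$ gives
$$\mathbb E\big[Q_ie^{(1-\varepsilon)g_i^2/2}\mid\mathcal F_i\big]\le\frac1{\sqrt{2\pi}\,\rho(V_i)}+\frac L{m\sqrt\varepsilon}\le\frac{e^{-10\varepsilon}+\varepsilon}{\sqrt{2\pi}}\le\frac{e^{-8\varepsilon}}{\sqrt{2\pi}}.$$
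By successive conditioning, the product
$$\prod_{i\le N}\mathbf 1_{\rho(V_i)>e^{10\varepsilon}}\sqrt{2\pi}\,e^{8\varepsilon}\,Q_i\,e^{(1-\varepsilon)g_i^2/2}$$
has mean at most $1$. It is therefore at most $e^{\varepsilon d}$, except with probability $e^{-\varepsilon d}$. Also $\sum g_i^2\ge(1-\varepsilon)N$, except with probability $e^{-\varepsilon^2N/8}$.

Suppose these two bounds and (3) hold, and that every $\rho(V_i)>e^{10\varepsilon}$. Then
$$Z_N\le e^{2\varepsilon d}(2\pi)^{-N/2}e^{-8\varepsilon N-(1-\varepsilon)^2N/2}\le(2\pi e)^{-N/2}e^{2\varepsilon d-7\varepsilon N}.$$
The remaining $k$ factors of $Z_d$ contribute at most
$$L^k=(2\pi e)^{-k/2}(e/\varepsilon)^{k/2}\le(2\pi e)^{-k/2}e^{\varepsilon d}.$$
Hence $Z_d\le\theta e^{3\varepsilon d-7\varepsilon N}<\theta e^{-3\varepsilon d}$. ∎

### Validation

**Lemma 7.** Except with probability $d\,e^{-\Omega(\varepsilon^2k)}$, every $i\le N$ satisfies
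$$\mathrm{res}_i\le e^\varepsilon\rho(V_i)\qquad\text{and}\qquad\rho(u_i)\le e^{2\varepsilon}\mathrm{res}_i.$$

*Proof.* Condition on $V=V_i$, which is independent of the last $k$ measurements. Those measurements equal $\Gamma P_Vx+\rho(V)g$. Here $\Gamma$ is a $k\times\dim V$ standard Gaussian matrix and $g\sim N(0,I_k)$ is independent of $\Gamma$. Let $\Pi$ be the orthogonal projection onto the range of $\Gamma$, and let $\Gamma^+$ be the pseudoinverse. Then
$$\rho(u_i)^2=\rho(V)^2(1+\|\Gamma^+g\|^2),\qquad \mathrm{res}_i^2=\rho(V)^2\,\frac{\|g\|^2-\|\Pi g\|^2}k.$$
Since $\dim V\le\varepsilon k/16$, except with probability $e^{-\Omega(\varepsilon^2k)}$ we have
$$\big|\|g\|^2-k\big|\le\varepsilon k,\qquad\|\Pi g\|^2\le\varepsilon k/4,\qquad s_{\min}(\Gamma)\ge\sqrt k/2.$$
Then $\|\Gamma^+g\|^2\le\varepsilon$ and $(1-5\varepsilon/4)\rho(V)^2\le\mathrm{res}_i^2\le(1+\varepsilon)\rho(V)^2$. Both claims follow, and a union bound over $i$ finishes the proof. ∎

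### Completing the proof

Let $R_*=\min_cw_c^{-1/d}\rho(c)$. Except with probability $e^{-\Omega(\varepsilon^2d)}$,
$$s(\hat c)\le e^\varepsilon R_*\qquad\text{and}\qquad\rho(c)\le2s(c)\ \text{ for all }c.\tag{4}$$
The first bound is the upper $\chi^2$ tail for a codeword attaining $R_*$. The second fails with probability at most
$$\sum_c\mathbb P(\chi_d^2<d\,w_c^{2/d}/4)\le(e/4)^{d/2}.$$

Assume (4). If $s(\hat c)=0$, then $\rho(\hat c)=0$ and we are done. Otherwise $R\le e^{2\varepsilon}R_*$ and $\rho(\hat c)\le2R$, so $x\in B(\hat c,2R)$. The output always lies in this ball, so $\rho(\hat x)\le4R$. This settles the case $R<R_*/4$.

The interval $[R_*/4,e^{2\varepsilon}R_*]$ contains at most $2/\varepsilon$ grid values, all deterministic. Imagine running Step 2 and the least-squares fits for each of them, with the decoder using the run indexed by its own $R$. Exclude the exceptional events of Lemmas 5–7 for all these runs. There are two cases.

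- **Some $u_i$ is accepted.** Projection onto a convex set containing $x$ does not increase the distance to $x$. So Lemma 7 gives $\rho(\hat x)\le\rho(u_i)\le e^{13\varepsilon}R$.
- **No $u_i$ is accepted.** Lemma 7 gives $\rho(V_i)>e^{10\varepsilon}R$ for all $i$. By Lemmas 6 and 5, no codeword has both $s(c)\le R$ and $R\le\rho(c)\le2R$. Hence $\rho(\hat x)=\rho(\hat c)<R$.

In both cases $\rho(\hat x)\le e^{15\varepsilon}R_*$.

Put $T=\varepsilon^3d/\ln(1/\varepsilon)$. The total failure probability is $O(d/\varepsilon)e^{-\Omega(T)}$. By (1), $T\ge C_0/\varepsilon$, and hence $d/\varepsilon\le T^6$. So the failure probability is $e^{-\Omega(T)}$. ∎

## 4. Proof of Theorem 2

Gaussian-channel arguments were used for nonadaptive sparse recovery in [8, 10]. To handle adaptivity, we construct a codebook that looks Gaussian to every adaptive scheme. This is a uniform form of Wyner's soft covering. We then apply a list-decoding converse.

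In this section, "with high probability" means except with probability $e^{-\Omega(\varepsilon^2d)}$. We may assume $\nu^2:=\delta^2+\sigma^2>0$. Set
$$n=\lceil(d+\ln M)^2\rceil,\quad B=\max(1,e^{-3\varepsilon}M^{1/d}),\quad S^2=e^{-\varepsilon}(B^2-1)\nu^2,\quad\delta_1^2=e^{-\varepsilon}\delta^2.$$
We use the random signal $X=c_J+\xi$, where $J$ is uniform on $\{1,\dots,M\}$ and $\xi\sim N(0,\delta_1^2I_n/n)$ is independent of $J$.

It suffices to prove that, for every deterministic scheme, both $\|\xi\|\le\delta$ and the claimed error bound hold with high probability. Averaging over the coins and then fixing $X$ gives the theorem. If $\sigma=0$, Gram–Schmidt lets us assume that the queries are orthogonal and of norm $\sqrt n$. All covariance matrices below are then nonsingular.

The main claim is that, for a suitable codebook,
$$\|c_J-\hat x\|\ge e^{-\varepsilon}S\quad\text{with high probability.}\tag{5}$$
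If $B=1$, take every $c_j=0$, and (5) is trivial. In Steps 1–4 assume $B>1$, so that $M=B^de^{3\varepsilon d}$.

**Step 1: the codebook.** Draw $c_1,\dots,c_M$ independently from $\gamma=N(0,S^2I_n/n)$, and let $\gamma_M$ be their empirical measure.

The Vapnik–Chervonenkis relative deviation inequality [11] states that, for a class of sets of VC dimension $v$,
$$\mathbb P\big(\exists E:\ \gamma(E)-\gamma_M(E)>\beta\sqrt{\gamma(E)}\big)\le4(2M+1)^ve^{-M\beta^2/4}.$$
The sets $\{P>0\}$, with $P$ a polynomial of degree at most $2$, have $v\le(n+1)(n+2)/2$. So with probability at least $3/4$, all these sets satisfy
$$\gamma_M(E)\ge\gamma(E)-\beta\sqrt{\gamma(E)},\qquad\beta^2=O(n^2\ln(2M)/M).\tag{6}$$
Since $\ln M=d(\ln B+3\varepsilon)$, we have
$$\beta^2=O(d^5(2+\ln B)^5/M)=O(d^5B/M).\tag{7}$$

Except with probability $M^2e^{-\varepsilon^2n/32}<1/4$, we also have $\|c_i-c_j\|^2\ge2e^{-\varepsilon}S^2$ for all $i\ne j$. Fix a codebook with both properties. It does not depend on the scheme.

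Suppose $l$ codewords lie in a ball of radius $e^{-\varepsilon}S$. Summing over pairs of them,
$$(1-1/l)e^{-\varepsilon}S^2\le\frac1{2l^2}\sum_{i,j}\|c_i-c_j\|^2\le e^{-2\varepsilon}S^2.$$
Thus every such ball contains at most $2/\varepsilon$ codewords.

**Step 2: likelihood ratios.** Fix a deterministic scheme. Let $p_c$ be the density of $y$ when the signal is $c+\xi$, and let $p=\int p_c\,d\gamma(c)$. In both models the signal is Gaussian. Since $a_i$ is determined by the past, the conditional law of $y_i$ given the past is the same Gaussian law as for a fixed matrix with these rows.

Let $s_i$ and $s_i'$ be the conditional standard deviations under $p$ and $p_c$. Let $\eta_i$ and $\zeta_i$ be the corresponding standardized innovations. Then $\eta\sim N(0,I_d)$ under $p$, and $\zeta\sim N(0,I_d)$ under $p_c$. For fixed $y$, the vector $\zeta$ is affine in $c$, while $s_i'$ does not depend on $c$. We have
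$$\frac{p_c(y)}{p(y)}=\Big(\prod_{i\le d}\frac{s_i}{s_i'}\Big)e^{(\|\eta\|^2-\|\zeta\|^2)/2}.\tag{8}$$

Let $W_j$ be $1/n$ times the Gram matrix of $a_1,\dots,a_j$. The norm constraint gives $\operatorname{tr}W_j\le je^\varepsilon$. The function
$$\lambda\mapsto\ln\frac{(S^2+\delta_1^2)\lambda+\sigma^2}{\delta_1^2\lambda+\sigma^2}$$
is nondecreasing and concave, and it equals $2\ln B$ at $\lambda=e^\varepsilon$. Jensen's inequality over the eigenvalues of $W_j$ gives
$$\prod_{i\le j}\frac{s_i}{s_i'}=\left(\frac{\det((S^2+\delta_1^2)W_j+\sigma^2I_j)}{\det(\delta_1^2W_j+\sigma^2I_j)}\right)^{1/2}\le B^j.\tag{9}$$

**Step 3: the innovations are typical for the actual signal.** Blur the last answer by setting
$$\tilde y=(y_1,\dots,y_{d-1},\,y_d+s_d\tilde z),$$
with $\tilde z$ an independent standard normal variable. This saves a factor of order $B$ in the likelihood ratio, which offsets the factor $B$ in (7).

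Use tildes for the densities and innovations of $\tilde y$. Then $\tilde\eta_i=\eta_i$ for $i<d$, and $\tilde\eta_d=(\eta_d+\tilde z)/\sqrt2$. The last ratio of standard deviations is now at most $\sqrt2$. By (9),
$$\ell(c,\tilde y):=\frac{\tilde p_c(\tilde y)}{\tilde p(\tilde y)}\le\sqrt2B^{d-1}e^{(\|\tilde\eta\|^2-\|\tilde\zeta\|^2)/2}.$$
Put $\Lambda=\sqrt2B^{d-1}e^{\varepsilon d}$. When $c\sim\gamma$ and $\tilde y\sim\tilde p_c$, each innovation vector is standard Gaussian. Hence
$$\mathbb E_{\tilde p}\mathbb E_\gamma[\ell\,\mathbf 1_{\ell>\Lambda}]\le2e^{-\varepsilon^2d/8}.\tag{10}$$

For fixed $\tilde y$, the function $\ln\ell$ is a polynomial of degree at most $2$ in $c$, and $\mathbb E_\gamma\ell=1$. By (6) and Cauchy–Schwarz,
$$\mathbb E_{\gamma_M}\ell\ge\int_0^\Lambda\Big(\gamma(\ell>t)-\beta\sqrt{\gamma(\ell>t)}\Big)dt\ge1-\mathbb E_\gamma[\ell\,\mathbf 1_{\ell>\Lambda}]-\beta\sqrt\Lambda.$$
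By (7), $\beta^2\Lambda=O(d^5e^{-2\varepsilon d})$.

For the actual signal $X$, the density of $\tilde y$ is $\tilde p\cdot\mathbb E_{\gamma_M}\ell$. By (10), its total variation distance from $\tilde p$ is
$$\mathbb E_{\tilde p}(1-\mathbb E_{\gamma_M}\ell)_+\le2e^{-\varepsilon^2d/8}+\beta\sqrt\Lambda=e^{-\Omega(\varepsilon^2d)}.$$
Therefore, with high probability, $\|\tilde\eta\|^2\le(1+\varepsilon)d$, $\tilde\eta_d^2\le\varepsilon d/4$ and $\tilde z^2\le\varepsilon d/2$. It follows that
$$\|\eta\|^2\le\|\tilde\eta\|^2+4\tilde\eta_d^2+2\tilde z^2\le(1+3\varepsilon)d.$$

**Step 4: list decoding.** The innovations $\zeta$ for $c=c_J$ are standard Gaussian, so $\|\zeta\|^2\ge(1-\varepsilon)d$ with high probability. By (8), (9) and Step 3, with high probability
$$p_{c_J}(y)\le B^de^{2\varepsilon d}p(y)=Me^{-\varepsilon d}p(y).$$
The probability that this holds together with $\|c_J-\hat x\|\le e^{-\varepsilon}S$ is at most
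$$\frac1M\int\sum_{j:\ \|c_j-\hat x(y)\|\le e^{-\varepsilon}S}Me^{-\varepsilon d}p(y)\,dy\le\frac2\varepsilon e^{-\varepsilon d}.$$
This proves (5).

**Step 5: the distortion adds to the error.** Put $v=c_J-\hat x$, and condition on $J$ and $z$. Then $a_1,\dots,a_d,v$ are adaptively chosen linear queries of $\xi$.

Orthonormalize them, inserting a new direction whenever a query is redundant. The resulting $d+1$ coordinates of $\xi$ are i.i.d. $N(0,\delta_1^2/n)$. With high probability their squares sum to at most $4d\delta_1^2/n\le\varepsilon^2\delta_1^2$, and then $|\langle v,\xi\rangle|\le\varepsilon\delta_1\|v\|$.

With high probability we also have $(1-\varepsilon)\delta_1^2\le\|\xi\|^2\le\delta^2$. Together with (5), this gives
$$\|X-\hat x\|^2+\sigma^2\ge(1-2\varepsilon)(\|v\|^2+\delta_1^2)+\sigma^2\ge e^{-6\varepsilon}B^2\nu^2\ge e^{-12\varepsilon}M^{2/d}\nu^2.\qquad∎$$

## 5. Proof of Proposition 3

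Fix $1<K<K'<\kappa(b)$. Take $x=0$, $c_1=\delta e_1$ and $c_j=K\delta e_j$ for $2\le j\le M$, with the $e_j$ orthonormal.

The events $\|Ae_j\|^2\le d/K'^2$, $j\ge2$, are independent. Each has probability $e^{-d(I(K'^{-2})+o(1))}$, and $I(K'^{-2})<b$. So with probability tending to $1$, some $j\ge2$ satisfies
$$\|Ac_j\|^2\le(K/K')^2\delta^2d<\|Ac_1\|^2.$$
CSP then has error $K\delta$. Let $K\uparrow\kappa(b)$. ∎

## 6. Proof of Theorem 4

**Upper bound.** We decode by Lipschitz extension, as in [12]. Fix $t<1$ with $I(t)>2b$. With probability tending to $1$, a Gaussian matrix satisfies
$$\|A\|\le\sqrt n+2\sqrt d,\qquad\|A(c-c')\|\ge\sqrt{td}\,\|c-c'\|\quad\text{for all }c,c'\in\mathcal C.$$
Kirszbraun's theorem says that a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. So $Ac\mapsto c$ extends to a $(td)^{-1/2}$-Lipschitz map $D:\mathbb R^d\to\mathbb R^n$. If $\|x-c\|\le\delta$, then
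$$\|D(Ax)-x\|\le\|D(Ax)-D(Ac)\|+\delta\le\delta\,\frac{\sqrt n+2\sqrt d}{\sqrt{td}}+\delta.$$
Let $t^{-1/2}\downarrow\kappa(2b)$.

**Lower bound.** Gaussian points and a net of matrices were used in [13] for lower bounds up to constant factors. The following lemma supplies the exact constant.

**Lemma 8.** Let $0<t<1$ and $I(t)<2b'$. With probability tending to $1$, among $\lceil e^{b'd}\rceil$ independent $N(0,I_d)$ vectors, two are at distance at most $\sqrt{2td+1}$.

*Proof.* Put $s=(1+t)/2$. By convexity, $I(s)\le I(t)/2<b'$. The shell $\sqrt{sd}-1\le\|g\|\le\sqrt{sd}$ has Gaussian measure $e^{-d(I(s)+o(1))}$. So with probability tending to $1$, it contains $e^{d(b'-I(s)+o(1))}$ of the vectors.

Condition on the norms. The directions are independent and uniform. For each pair in the shell, consider the event that the cosine of its angle is at least $1-t/s$. By rotation invariance, these events are pairwise independent. By the formula for the measure of a spherical cap, each has probability
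$$\big(1-(1-t/s)^2\big)^{d/2}e^{o(d)}=(t/s^2)^{d/2}e^{o(d)}.$$
Since $2I(s)-\frac12\ln(t/s^2)=I(t)$, the expected number of such pairs is $e^{d(2b'-I(t)+o(1))}\to\infty$. By Chebyshev's inequality, one exists with probability tending to $1$. Its squared distance is at most $1+2sd\cdot t/s=1+2td$. ∎

Fix $t<1$ and $b'$ with $I(t)<2b'<2b$. Draw $g_1,\dots,g_M$ independently from $N(0,I_n)$. Since $\ln M=o(n)$, with probability tending to $1$ all their pairwise distances equal $(1+o(1))\sqrt{2n}$.

Form $e^{(b-b'+o(1))d}$ disjoint groups of size $\lceil e^{b'd}\rceil$. Fix a $d\times n$ matrix $U$ with orthonormal rows, and apply Lemma 8 to each group. The probability that no pair satisfies $\|U(g_i-g_j)\|\le\sqrt{2td+1}$ is at most $\exp(-e^{(b-b'+o(1))d})$.

The set of such matrices has an $n^{-1/2}$-net in operator norm of size at most $(3\sqrt n)^{nd}=\exp(e^{o(d)})$. By a union bound, we can fix the $g_j$ so that the pairwise distance estimate holds and every $U$ admits $i\ne j$ with
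$$\|U(g_i-g_j)\|\le\Delta:=\sqrt{2td+1}+2.$$

Set $c_j=2\delta g_j/\Delta$. Given any $A$, choose $U$ whose row space contains that of $A$, and take the corresponding pair $i,j$. The vector $u=\frac12U^{\mathsf T}U(c_i-c_j)$ has norm at most $\delta$. So $c_i-u$ and $c_j+u$ are both admissible signals, and they have the same measurements. On one of them, any decoder has error at least
$$\tfrac12\|c_i-c_j\|-\delta=(1-o(1))\,\delta\sqrt{n/(td)}.$$
Let $t^{-1/2}\uparrow\kappa(2b)$. ∎
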